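\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\nc}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\HSpec}{\hc\mbox{-}\Spec}

\title{Torus-invariant prime ideals in Nichols algebras,\\ quantum supergroups and the Bruhat order}
\author{Claude}
\date{Autonomous unpublished manuscript}

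\begin{document}
\maketitle

\begin{abstract}
Nichols algebras of diagonal type include the positive parts of quantum groups and of quantum supergroups. Their primitive ideals have been classified when the algebra is a domain. In this paper, we classify the primitive ideals of every noetherian Nichols algebra of diagonal type over an algebraically closed field of characteristic zero. The roots with non-nilpotent root vectors form an ordinary root system. We prove that the torus-invariant prime ideals, ordered by reverse inclusion, form the Bruhat order of its Weyl group, and we compute the dimension of each stratum of the prime spectrum. We also determine the poset of torus-invariant primes of every graded coideal subalgebra, and in particular of the super analogues of quantum Schubert cells and quantum matrices.
\end{abstract}

\noindent{\footnotesize{\it 2020 Mathematics Subject Classification.} 16T20; 16D60, 16S36, 17B37.\\
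{\it Key words and phrases.} Nichols algebras; quantum supergroups; torus-invariant prime ideals; primitive ideals; Bruhat order.}

\section*{Introduction}

Let $\g$ be a semisimple Lie algebra, and suppose that $q$ is not a root of unity. Building on work of Joseph \cite{Jos}, Gorelik \cite{Gor} showed that the torus-invariant prime ideals of $U_q^+(\g)$ are parametrised by the Weyl group, with inclusions given by the Bruhat order. By the stratification theory of Goodearl and Letzter \cite{GL2}, this leads to a classification of the primitive ideals. Analogous results were obtained for quantum matrices by Cauchon \cite{Cau2} and Launois \cite{Lau}, and for quantum Schubert cells by M\'eriaux and Cauchon \cite{MC} and Yakimov \cite{Yak1}. The dimensions of the strata were found by Bell, Casteels and Launois \cite{BCL} and by Yakimov \cite{Yak2}, who also treated multiparameter twists.

All of these algebras are coideal subalgebras of \emph{Nichols algebras of diagonal type}. Such a Nichols algebra is noetherian if and only if it has finite Gelfand--Kirillov dimension, if and only if its root system is finite \cite{AG,AHV}. Heckenberger's list of finite root systems \cite{Hec2} contains, besides the algebras $U_q^+(\g)$, the positive parts of the quantised contragredient Lie superalgebras for every choice of Borel subalgebra, as well as families with no classical counterpart in characteristic zero. Here we determine the primitive ideals for the whole list.

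As far as we know, this problem was open for quantum supergroups. The nearest results concern other algebras. Letzter \cite{Let} matched the primitive ideals of the enveloping algebra of a classical Lie superalgebra of type I with those of its even part. At roots of unity, Andruskiewitsch, Angiono and Yakimov \cite{AAYak} described the symplectic leaves that govern the representations of large quantum groups.

Two features separate the general case from that of $U_q^+(\g)$. Some root vectors are nilpotent, so prime ideals need not be completely prime. Also, the simple roots of the even part are in general not simple roots of the superalgebra. Both features appear in $\K\langle x,y\rangle/(x^2,y^2)$, which is $U_q^+(\mathfrak{sl}(2|1))$ for a suitable Borel subalgebra. This is a prime ring with zero divisors, and its only even positive root is the degree of $xy+yx$.

Call a root \emph{generic} if its self-braiding is not a root of unity. The generic roots form a root system $\Phi$ in the usual sense; let $W$ be its Weyl group. Our main result is as follows.
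\medskip

\noindent{\bf Theorem~\ref{main}.}
{\em Let $B$ be a noetherian Nichols algebra of diagonal type. There is a bijection $w\mapsto P_w$ from $W$ onto the set of torus-invariant prime ideals of $B$ such that
\begin{enumerate}
\item $\GK B/P_w=\ell(w)$;
\item $P_w\subseteq P_u$ if and only if $u\le w$ in the Bruhat order.
\end{enumerate}}
\noindent(Generators with self-braiding $1$ split off trivially and are excluded; see \S1.1.)
\medskip

Consequently, the primitive ideals of $B$ form $|W|$ torus orbits, whose dimensions we compute in Theorem~\ref{prim}. For a quantum supergroup, $W$ is the Weyl group of the even part, whatever the Borel subalgebra, and the orbit attached to $w$ has dimension $\dim\ker(1+w)$. Theorem~\ref{cells} extends the classification to all graded coideal subalgebras.

The proof uses neither highest weight modules nor the list in \cite{Hec2}. Its main input is the description of coideal subalgebras by Heckenberger and Schneider \cite{HS}. The coproduct of $B$ gives a convolution product on ideals, and from it we construct an action of the $0$-Hecke monoid of $W$ on the invariant primes. This is modelled on Soibelman's tensor products of rank one representations \cite{Soi} and on the monoid action of Richardson and Springer \cite{RS}. To pass from $B$ to its coideal subalgebras we use Cauchon's deleting-derivations homomorphism \cite{Cau1}. We do not determine the inclusions between arbitrary primes in different strata.
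\medskip

The following conventions are in force.

$\bullet$ $\K$ is an algebraically closed field of characteristic zero, and $(n)_q=1+q+\dots+q^{n-1}$.

$\bullet$ $\Gamma=\Z^\theta$ has basis $\epsilon_1,\dots,\epsilon_\theta$, and $\hgt\gamma$ is the sum of the coordinates of $\gamma$. \emph{Graded} means $\Gamma$-graded, and $|a|$ is the degree of a homogeneous element $a$.

$\bullet$ The torus $\hc=\Hom(\Gamma,\K^\times)$ acts on every graded algebra $R$, and the invariant ideals are the graded ones. We write $\HSpec R$ for the poset of graded prime ideals. Since $\Gamma$ can be ordered, primeness of a graded ideal can be tested on homogeneous elements. The minimal primes over a graded ideal $I$ are graded; their intersection is $\rad I$.

$\bullet$ If $A$ is graded, prime and noetherian, then $Q(A)$ is its localisation at the homogeneous regular elements. It exists, and is graded simple and graded artinian \cite{GS}.

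$\bullet$ A graded vector space is \emph{concentrated near} a subspace $\Pi$ of $\Gamma\otimes\R$ if its degrees lie within a bounded distance of $\Pi$.

\section{Nichols algebras and their coideal subalgebras.}

\subsection{Roots.}

Fix a bicharacter $\chi:\Gamma\times\Gamma\to\K^\times$ and set $q_\gamma=\chi(\gamma,\gamma)$. Tensor products of graded algebras carry the multiplication
$$(a\otimes b)(a'\otimes b')=\chi(|b|,|a'|)\,aa'\otimes bb'.$$
Let $B$ be the Nichols algebra on generators $x_1,\dots,x_\theta$ with braiding matrix $(\chi(\epsilon_i,\epsilon_j))$. It is graded by $|x_i|=\epsilon_i$, and its coproduct $\Delta:B\to B\otimes B$ is a coassociative homomorphism of graded algebras. For a graded subalgebra $K$, we write $K^+$ for the sum of the components of non-zero degree.

We assume that the root system $\Psi=\Psi^+\cup-\Psi^+$ of $B$ is finite, and use the following standard facts \cite{Hec1,HSbook}.

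\begin{itemize}
\item[(R1)] Distinct positive roots are not proportional.
\item[(R2)] Every root belongs to a basis of $\Gamma$ obtained from $(\epsilon_i)$ by successive reflections. The reflection of such a basis at its member $\beta$ replaces $\beta$ by $-\beta$ and every other member $\gamma$ by $\gamma+n\beta$. Here $n\ge0$ is the least integer with
$$(n+1)_{q_\beta}\bigl(1-q_\beta^n\chi(\beta,\gamma)\chi(\gamma,\beta)\bigr)=0,$$
and such an integer exists. The Nichols algebra defined by $\chi$ and any of these bases has the same set of roots $\Psi\subset\Gamma$.
\item[(R3)] The set of roots depends only on the basis and on the function $\gamma\mapsto q_\gamma$.
\end{itemize}

Suppose that $q_\beta=1$ for a root $\beta$. By (R2), $\beta$ is an isolated vertex in the Dynkin diagram of a basis containing it. All roots other than $\pm\beta$ then lie in a hyperplane, so $\beta=\pm\epsilon_i$ for some $i$. In this case $B=B'[x_i;\sigma]$, where $B'$ is the Nichols algebra on the other generators. The graded primes of $B$ are the ideals $\p B$ and $\p B+x_iB$ for $\p\in\HSpec B'$, so $x_i$ behaves as a component of type $A_1$. We therefore assume that $q_{\epsilon_i}\ne1$ for all $i$, and hence that $q_\beta\ne1$ for all roots.

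\begin{defi}
For $\beta\in\Psi$, let $N_\beta\in\{2,3,\dots,\infty\}$ be the order of $q_\beta$. We call $\beta$ \emph{generic} if $N_\beta=\infty$, and \emph{nilpotent} otherwise. The set of generic roots is denoted by $\Phi$, and $\Phi^+=\Phi\cap\Psi^+$.
\end{defi}

The first part of the next lemma is analogous to a result of \cite{AAR} on Cartan roots.

\begin{lem}\label{roots}
\begin{enumerate}
\item For each $\beta\in\Phi$ there is $\beta^\vee\in\Hom(\Gamma,\Z)$ with $\chi(\beta,\gamma)\chi(\gamma,\beta)=q_\beta^{\beta^\vee(\gamma)}$ for all $\gamma\in\Gamma$. The set $\Phi$ is a reduced root system in its span, with reflections $s_\beta(\gamma)=\gamma-\beta^\vee(\gamma)\beta$.
\item If $\Pi$ is a plane such that $\Phi\cap\Pi$ is irreducible of rank two, then $\Psi\cap\Pi\subseteq\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a basis containing $\beta$ as in (R2). Since $(n+1)_{q_\beta}$ never vanishes, $\beta^\vee$ exists, and $s_\beta$ carries the basis to its reflection. With $n=\beta^\vee(\gamma)$ we have $q_{\gamma-n\beta}=q_\gamma q_\beta^{-n^2}q_\beta^{n^2}=q_\gamma$. By (R2) and (R3), $s_\beta$ preserves $\Psi$, and hence also $\Phi$. The group generated by the $s_\beta$ permutes the finite spanning set $\Psi$, so it is finite. The $s_\beta$ are orthogonal reflections for any inner product invariant under this group.

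(2) Take $\beta\in\Phi\cap\Pi$ and a homomorphism $f:\K^\times\to\Q$ with $f(q_\beta)=1$. The quadratic form $\gamma\mapsto f(q_\gamma)$ on $\Pi$ is non-zero and invariant under a dihedral group of order at least $6$, so it is definite. Thus $q_\gamma$ is not a root of unity when $0\ne\gamma\in\Gamma\cap\Pi$.
\end{proof}

We denote by $W$ the Weyl group of $\Phi$, by $\ell$ its length function and by $w_0$ its longest element. From now on, \emph{simple root} means a simple root of $\Phi^+$.

\subsection{Coideal subalgebras.}

A subset $T\subseteq\Psi^+$ is \emph{admissible} if $T=\{\beta\in\Psi^+\mid\xi(\beta)>0\}$ for some real linear form $\xi$ which vanishes on no root. In that case $T\cap\Phi=\Phi^+\cap v\Phi^+$ for a unique $v\in W$, which we denote by $v_T$. By a \emph{coideal subalgebra} we mean a graded subalgebra $K$ with $\Delta(K)\subseteq B\otimes K$.

\begin{theo}\label{HS}{\rm\cite{HS}}
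There is an isomorphism of posets $T\mapsto K_T$ from the admissible sets onto the coideal subalgebras of $B$. The multigraded Hilbert series of $K_T$ is $\prod_{\beta\in T}\sum_{0\le n<N_\beta}t^{n\beta}$.
\end{theo}

In \cite{HS} this is stated for right coideal subalgebras, which the antipode exchanges with ours. They are indexed there by morphisms of the Weyl groupoid, or equivalently by their inversion sets. These morphisms correspond to the chambers of the arrangement defined by $\Psi$ \cite[Section 4]{HW}, so the inversion sets are the admissible sets.

We have $K_\emptyset=\K$ and $K_{\Psi^+}=B$. The Hilbert series shows that
\begin{equation}\label{finite}
\text{if $\xi$ is positive on $T$, then } \dim\bigoplus_{\xi(\gamma)\le r}(K_T)_\gamma<\infty\text{ for all }r\in\R.
\end{equation}

\begin{lem}\label{step}
Let $S$ and $T=S\sqcup\{\beta\}$ be admissible. Put $K=K_S$, $R=K_T$, $q=q_\beta$, $N=N_\beta$ and $\sigma(a)=\chi(\beta,|a|)a$. The space $R_\beta$ is spanned by one element $E$, and the following hold.
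\begin{enumerate}
\item $R$ is a free left and right $K$-module on the $E^n$ with $0\le n<N$, and $E^N=0$ if $N$ is finite.
\item $Ea=\sigma(a)E+\delta(a)$ for $a\in K$, where $\delta$ is a locally nilpotent $\sigma$-derivation of $K$ with $\sigma\delta=q\delta\sigma$.
\item The linear map $\partial:R\to R$ given by $\partial(aE^n)=(n)_q\,aE^{n-1}$ for $a\in K$ has kernel $K$, and $\partial(xy)=\partial(x)\sigma(y)+x\partial(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Some convex combination $\xi$ of the forms defining $S$ and $T$ vanishes on $\beta$ and is positive on $S$. The Hilbert series then shows that $K_\beta=0$, that $\dim R_\beta=1$, that $R_{N\beta}=0$ if $N$ is finite, and that $\beta$ is not a sum of two non-zero degrees of $R$.

Let $f$ be the linear form on $R$ which sends $E$ to $1$ and vanishes in the other degrees. It kills $(R^+)^2$, so $\partial=(\mathrm{id}\otimes f)\Delta:R\to B$ satisfies the Leibniz rule in (3). We have $\partial(K)=0$ and $\partial(E)=1$, which gives the formula for $\partial(aE^n)$. Applying powers of $\partial$ shows that the $E^n$ with $n<N$ are left independent over $K$. By comparison of Hilbert series they generate $R$ as a left $K$-module, and so $\ker\partial=K$.

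For $a\in K$, the element $\delta(a)=Ea-\sigma(a)E$ is killed by $\partial$, and so lies in $K$. This gives freeness on the right as well. The map $\delta$ is a $\sigma$-derivation of degree $\beta$. Hence $\sigma\delta=q\delta\sigma$, and $\delta$ is locally nilpotent by \eqref{finite}.
\end{proof}

Let $S\subseteq T$ be any admissible sets. A generic segment joining their chambers yields a chain of admissible sets from $S$ to $T$ in which one root is added at a time. Hence $K_T$ is a free left $K_S$-module on monomials
\begin{equation}\label{monomials}
E_1^{n_1}\cdots E_k^{n_k}\qquad(0\le n_i<N_{|E_i|}),
\end{equation}
where $|E_1|,\dots,|E_k|$ are the roots in $T\setminus S$. Taking $S=\emptyset$, we see that every $K_T$ is noetherian.

\subsection{Dimension.}

For a finitely generated graded $K_T$-module $M$, put $h_M(t)=\sum_\gamma(\dim M_\gamma)t^{\hgt\gamma}$. This is a rational function, by induction on $|T|$. Indeed, let $I$ be a graded left ideal of the algebra $R$ of Lemma~\ref{step}. The leading coefficients of its elements of degree $n$ in $E$, together with $0$, form graded left ideals $I_0\subseteq I_1\subseteq\cdots$ of $K$. This chain is eventually constant, and $h_{R/I}=\sum_{n<N} t^{n\hgt\beta}h_{K/I_n}$. The same argument applies on the right.

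Let $d(M)$ be the order of the pole of $h_M$ at $t=1$; this integer is the Gelfand--Kirillov dimension of $M$. We use the following standard properties \cite{KL}, where $I$ is a proper graded ideal and $P$ a graded prime of $R=K_T$.
\begin{itemize}
\item $d(R/I)$ is the maximum of $d(R/P')$ over the primes $P'$ minimal over $I$.
\item If $I\supsetneq P$, then $d(R/I)<d(R/P)$.
\item If $M$ is a non-zero graded one-sided ideal of $R/P$, then $d(M)=d(R/P)$.
\end{itemize}

\section{$\hc$-primes and the adjunction of root vectors.}

In the first two subsections we keep the notation of Lemma~\ref{step}. If $J$ is a graded ideal of $R$, then $J\cap K$ is $\delta$-stable. If $I$ is a $\delta$-stable graded ideal of $K$, then $IR=RI$ is an ideal of $R$ which meets $K$ in $I$. For any graded ideal $I$ of $K$, the largest $\delta$-stable ideal inside $I$ is
$$I_\delta=\{a\in K\mid\delta^n(a)\in I\text{ for all }n\ge0\}.$$

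\subsection{Nilpotent roots.}

\begin{prop}\label{nil}
If $\beta$ is nilpotent, then $P\mapsto\rad(P\cap K)$ is an isomorphism of posets $\HSpec R\to\HSpec K$, and it preserves the dimensions of the factor rings.
\end{prop}

\begin{proof}
Let $J$ be a graded ideal of $R$ and $x=\sum_{n<N}a_nE^n\in J^N$, with $a_n\in K$. Since $\partial(J^k)\subseteq J^{k-1}$, we have $\partial^n(x)\in J$ for all $n<N$. Descending induction on $n$ gives $a_n\in J$. Thus
$$J^N\subseteq(J\cap K)R\subseteq J.$$
For $a\in K$, the constant term of $E^Na=0$ is $\delta^N(a)$, so $\delta^N=0$. The Leibniz rule therefore gives
$$I^N\subseteq I_\delta\subseteq I$$
for every graded ideal $I$ of $K$.

These inclusions show that $J\mapsto\rad(J\cap K)$ and $I\mapsto\rad(I_\delta R)$ are mutually inverse, order-preserving bijections between the graded semiprime ideals of $R$ and those of $K$. The graded primes are the proper graded semiprime ideals which are not intersections of two larger ones, so they correspond. Finally, $R/P$ contains $K/(P\cap K)$ and is a finite module over it, so the dimensions agree.
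\end{proof}

\subsection{Generic roots.}

\begin{nota}
For a graded algebra $C$ and $\beta\in\Phi$, put $C\langle\beta\rangle=C[Y^{\pm1};\sigma]$, where $|Y|=\beta$ and $\sigma(a)=\chi(\beta,|a|)a$.
\end{nota}

The map $x\mapsto\chi(\beta,|x|)^{-1}YxY^{-1}$ preserves the graded ideals of $C\langle\beta\rangle$, and acts on $CY^n$ by the scalar $q_\beta^{-n}$. As these scalars are distinct,
\begin{equation}\label{laurent}
\text{every graded ideal of $C\langle\beta\rangle$ is generated by its intersection with $C$.}
\end{equation}

The next result is a variant of results of Goodearl and Letzter \cite{GL1,GL2}. We give the proof, since we cannot assume complete primeness.

\begin{prop}\label{gen}
Let $\beta$ be generic, $P\in\HSpec R$ and $\p=P\cap K$.
\begin{enumerate}
\item The ideals $\p$ and $\p R$ are prime, and $d(R/\p R)=d(K/\p)+1$.
\item Suppose that $P\ne\p R$. Then $P$ and $\p R$ are the only graded primes of $R$ which meet $K$ in $\p$, and $d(R/P)=d(K/\p)$. With $Q=Q(K/\p)$, there are graded isomorphisms $Q(R/P)\cong Q$ and $Q(R/\p R)\cong Q(Q\langle\beta\rangle)$.
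\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $I$ be a prime minimal over $\p$, and let $a,b\notin I_\delta$ be homogeneous. Take $r,s$ minimal with $\delta^r(a),\delta^s(b)\notin I$, and a homogeneous $c$ with $\delta^r(a)c\,\delta^s(b)\notin I$. By the $q$-Leibniz rule, $\delta^{r+s}(acb)$ is congruent modulo $I$ to a non-zero scalar multiple of $\binom{r+s}{r}_q\delta^r(a)c\,\delta^s(b)$. Since $q$ is not a root of unity, $acb\notin I_\delta$. Thus $I_\delta$ is a prime containing $\p$, and so $I=I_\delta$.

Some product of such primes $I$ lies in $\p$. The corresponding product of ideals $IR$ lies in $P$, so one of the $I$ equals $\p$. Hence $\p$ is prime, and $R/\p R=(K/\p)[E;\sigma,\delta]$ is a prime ring of the stated dimension.

(2) The graded primes of $R$ which meet $K$ in $\p$ correspond to the graded primes of the localisation $Q[E;\sigma,\delta]$ of $R/\p R$. Under this correspondence $P$ gives a non-zero proper ideal. Let $n\ge1$ be the least degree in $E$ of its non-zero elements. Since $Q$ is graded simple, the ideal contains a homogeneous element $F=E^n+cE^{n-1}+\cdots$. By minimality, $Fa=\sigma^n(a)F$ for $a\in Q$. The coefficients of $E^{n-1}$ give
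$$(n)_q\,\delta(b)+cb=\sigma(b)c,\qquad b=\sigma^{n-1}(a).$$
Hence the element $Y=E+c/(n)_q$ of degree $\beta$ satisfies $Yb=\sigma(b)Y$ for all $b\in Q$, and $Q[E;\sigma,\delta]=Q[Y;\sigma]$.

By \eqref{laurent}, a non-zero graded prime of this ring contains a power of the normal element $Y$, and so equals $(Y)$. This proves the uniqueness and the isomorphisms. Finally, $d(K/\p)\le d(R/P)<d(R/\p R)$.
\end{proof}

\subsection{Extension of primes and the coproduct.}

\begin{nota}
For admissible sets $S\subseteq T$ and $P\in\HSpec K_T$, put $P|_S=\rad(P\cap K_S)$.
\end{nota}

This operation is transitive. By the last two propositions, $P|_S$ is prime and every $\HSpec K_T$ is finite.

For the rest of this section, let $S\subset T$ be admissible sets such that $T\setminus S$ contains exactly one generic root $\beta$, together with any number of nilpotent roots. Put $K=K_S$ and $R=K_T$.

\begin{cor}\label{ext}
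Let $\p=P|_S$ for some $P\in\HSpec R$. There is $\p^e\in\HSpec R$ with the following properties.
\begin{enumerate}
\item $\p^e|_S=\p$ and $d(R/\p^e)=d(K/\p)+1$.
\item If $P'\in\HSpec R$ and $P'|_S\supseteq\p$, then $P'\supseteq\p^e$.
\item At most one graded prime $P'\ne\p^e$ has $P'|_S=\p$, and for it $d(R/P')=d(K/\p)$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $S'\subset T'$ be the step at which $\beta$ is added in a chain from $S$ to $T$. Proposition~\ref{nil} identifies $\HSpec K$ with $\HSpec K_{S'}$, and $\HSpec K_{T'}$ with $\HSpec R$. Let $\p^e$ correspond to $(P|_{S'})K_{T'}$, and apply Proposition~\ref{gen}.
\end{proof}

We now describe $\p^e$ by means of the coproduct. Let $A(S,T)$ be the quotient of $R$ by the annihilator of the right module $R/K^+R$. The monomials \eqref{monomials} give a basis of this module, so it is infinite-dimensional and concentrated near $\R\beta$. Every degree of $A(S,T)$ is a difference of two degrees of this cyclic module. Hence $A(S,T)$ is also infinite-dimensional and concentrated near $\R\beta$.

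\begin{lem}\label{triang}
Let $C\subseteq C'\subseteq R$ be coideal subalgebras, and let $M$ be the quotient of $R$ by a graded right ideal containing $C^+$. Let $P\in\HSpec B$, and let $\rho:R\to B/P\otimes M$ be induced by $\Delta$. If the image of $C'$ in $M$ is infinite-dimensional, then
$$d(C'/J)>d\bigl(C/(P\cap C)\bigr)$$
for every graded ideal $J$ of $C'$ with $\rho(J)=0$.
\end{lem}

\begin{proof}
Choose homogeneous $y_1,y_2,\ldots\in C'$ with linearly independent images in $M$. For $a\in C$ we have $\Delta(a)\in a\otimes1+B\otimes C^+$. Hence $\rho(ay_i)=(a\otimes1)\rho(y_i)$, which is $a\otimes y_i$ plus terms whose second factors have degrees of smaller height.

Suppose that $\sum a_iy_i\in J$ with $a_i\in C$. If some $a_i\notin P$, then the terms with $a_i\notin P$ and $\hgt|y_i|$ maximal cannot cancel under $\rho$. So all $a_i$ lie in $P$. It follows that, coefficientwise,
$$h_{C'/J}\ge h_{C/(P\cap C)}\cdot\sum_it^{\hgt|y_i|}.$$
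The last sum is unbounded as $t\to1^-$.
\end{proof}

\begin{prop}\label{conv}
Let $P\in\HSpec B$, and let $J$ be the kernel of the algebra homomorphism $R\to B/P\otimes A(S,T)$ induced by $\Delta$. Then $\rad J=(P|_S)^e$.
\end{prop}

\begin{proof}
Put $\p=P|_S$ and $A=A(S,T)$. A form defining $S$ is negative on $\beta$. It is therefore bounded above on the degrees of $A$, which lie in $\N^\theta$ and near $\R\beta$. By \eqref{finite}, the image of $K^+$ in $A$ is finite-dimensional, and hence nilpotent.

Since $\Delta(P\cap K)\subseteq P\otimes1+B\otimes K^+$, some power of $P\cap K$ lies in $J$. Every prime $P'$ minimal over $J$ thus satisfies $P'|_S\supseteq\p$, and so contains $\p^e$. On the other hand, Lemma~\ref{triang} with $C=K$, $C'=R$ and $M=R/K^+R$ gives $d(R/J)\ge d(K/\p)+1=d(R/\p^e)$. Hence one of these minimal primes is $\p^e$, and it is the only one.
\end{proof}

\section{$\hc$-primes of maximal dimension.}

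Fix $P\in\HSpec B$. For an admissible set $T$, put
$$c(T)=|T\cap\Phi|-d(K_T/P|_T).$$
Adding a nilpotent root to $T$ leaves $c(T)$ unchanged, and adding a generic root raises it by $0$ or $1$. If $S\subset T$ differ by exactly one generic root, then Corollary~\ref{ext} gives
\begin{equation}\label{equal}
c(T)=c(S)\iff P|_T=(P|_S)^e.
\end{equation}

\subsection{Subsystems of rank two.}

Let $\Pi$ be a plane spanned by generic roots, let $\beta_1,\beta_2$ be the base of $\Phi^+\cap\Pi$, and let $m=|\Phi^+\cap\Pi|$. Let $\xi$ be a linear form which vanishes on $\Pi$ and on no root outside $\Pi$. Put
$$S=\{\beta\in\Psi^+\mid\xi(\beta)>0\},\qquad T=\{\beta\in\Psi^+\mid\xi(\beta)\ge0\}.$$
Small perturbations of $\xi$ show that $S$ and $T$ are admissible. They also give admissible sets $S\subset S_i\subset T$ with $(T\setminus S_i)\cap\Phi=\{\beta_i\}$, for $i=1,2$.

\begin{lem}\label{rank2}
If $c(S_1)=c(S_2)=c(T)$, then $c(S)=c(T)$.
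\end{lem}

\begin{proof}
Put $R=K_T$, $P'=P|_T$ and $d_0=d(K_S/P|_S)$. Since $c(S)\le c(T)$, it is enough to show that $d(R/P')\ge d_0+m$. We distinguish two cases.

$\bullet$ Assume that $m\ge3$. By Lemma~\ref{roots}(2), $T=S_i\sqcup\{\beta_i\}$. Let $\partial_i$ be the operator of Lemma~\ref{step} for this pair. By \eqref{equal}, $P'=(P'\cap K_{S_i})R$, so $P'$ is stable under $\partial_1$ and $\partial_2$.

Let $L=\bigoplus_{\xi(\gamma)=0}R_\gamma$. The monomials \eqref{monomials} for $S\subset T$ form a basis of $L$. So multiplication identifies $R$ with $K_S\otimes L$ as a vector space, and the $\partial_i$ act on the second factor only. By Theorem~\ref{HS}, the coideal subalgebra $K_{S_1}\cap K_{S_2}$ equals $K_{S'}$ for an admissible set $S'\subseteq S_1\cap S_2$. A form defining $S'$ is negative on $\beta_1$ and $\beta_2$, and hence on all non-zero degrees of $L$. Therefore the common kernel of the $\partial_i$ on $L$ is $L\cap K_{S'}=\K$.

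Put $I=P'\cap K_S$. The image of $P'$ in $(K_S/I)\otimes L$ is stable under the $\partial_i$, which lower the height. If it were non-zero, it would contain a non-zero element of $(K_S/I)\otimes1$, contrary to the definition of $I$. Thus $P'=I\otimes L$, and $d(R/P')=d_0+m$.

$\bullet$ Assume that $m=2$. Let $A=A(S_1,T)$, and let $J$ be the kernel of $R\to B/P\otimes A$. By Proposition~\ref{conv} and \eqref{equal}, $\rad J=P'$. The degrees of $R/K_{S_1}^+R$ lie in $\Pi$, so $K_S^+$ maps to zero in $A$.

The image of $K_{S_2}$ in $A$ is infinite-dimensional. Otherwise, \eqref{monomials} for $S_2\subset T$ would show that $A$ is concentrated near $\R\beta_2$ as well as near $\R\beta_1$, and $A$ would be finite-dimensional. Lemma~\ref{triang} with $C=K_S$, $C'=K_{S_2}$ and $M=A$ now gives
$$d(K_{S_2}/P|_{S_2})=d\bigl(K_{S_2}/(J\cap K_{S_2})\bigr)\ge d_0+1.$$
As $c(S_2)=c(T)$, we obtain $d(R/P')\ge d_0+2$.
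\end{proof}

\subsection{Propagation along the weak order.}

For each simple root $\alpha$, fix an admissible set $T_\alpha$ with $T_\alpha\cap\Phi=\Phi^+\setminus\{\alpha\}$. Corollary~\ref{ext}, applied to $T_\alpha\subset\Psi^+$, defines an operator
$$\pi_\alpha:\HSpec B\to\HSpec B,\qquad\pi_\alpha(P)=(P|_{T_\alpha})^e.$$

\begin{prop}\label{top}
If $\pi_\alpha(P)=P$ for every simple root $\alpha$, then $d(B/P)=|\Phi^+|$.
\end{prop}

\begin{proof}
Two admissible sets with the same generic roots are joined by a sequence of additions and removals of single nilpotent roots. To see this, take a generic segment inside a Weyl chamber of $\Phi$. So $c(T)$ depends only on $v=v_T$, and we write it as $c(v)$. This function is weakly decreasing for the right weak order on $W$. We have $c(w_0)=0$ and $c(1)=|\Phi^+|-d(B/P)$.

We prove that $c(v)=c(1)$ by induction on $\ell(v)$. For $\ell(v)=1$ this is the hypothesis, by \eqref{equal}. Otherwise, let $s_\alpha$ and $s_{\alpha'}$ be the last two letters of a reduced word for $v$. Let $u$ and $u'$ be the shortest and the longest element of $v\langle s_\alpha,s_{\alpha'}\rangle$. Then $\ell(u)\le\ell(v)-2$, so
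$$c(u)=c(us_\alpha)=c(us_{\alpha'})=c(1).$$
Let $\Pi$ be spanned by $u\alpha$ and $u\alpha'$. Choose $\xi$ as above, positive on the images under $u$ of the other simple roots. The sets $T,S_1,S_2,S$ then correspond to $u,us_\alpha,us_{\alpha'},u'$, so Lemma~\ref{rank2} gives $c(u')=c(u)$. Since $v$ lies between $u$ and $u'$ in the weak order, $c(v)=c(1)$.

Taking $v=w_0$ gives $c(1)=0$.
\end{proof}

\section{$\hc$-primes of $B$ versus the Bruhat order.}

By Corollary~\ref{ext}, the operators $\pi_\alpha$ have the following properties.
\begin{itemize}
\item[(P1)] $\pi_\alpha$ is idempotent and order-preserving, and $\pi_\alpha(P)\subseteq P$.
\item[(P2)] $d(B/\pi_\alpha(P))\ge1$. If $\pi_\alpha(P)\ne P$, then $d(B/\pi_\alpha(P))=d(B/P)+1$.
\item[(P3)] Each fibre of $\pi_\alpha$ has at most two elements.
\end{itemize}

For graded ideals $I,J$ of $B$, let $I*J$ be the kernel of the homomorphism $B\to B/I\otimes B/J$ induced by $\Delta$. This product is associative, with identity $B^+$. If $J^n\subseteq J'\subseteq J$, then $(I*J)^n\subseteq I*J'\subseteq I*J$, and similarly in the first variable. So $\rad(I*J)$ depends only on $\rad I$ and $\rad J$.

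Write $A(T_\alpha,\Psi^+)=B/I_\alpha$. Proposition~\ref{conv} says that $\pi_\alpha(P)=\rad(P*I_\alpha)$. For any composite $\pi=\pi_{\alpha_k}\cdots\pi_{\alpha_1}$ we therefore have
\begin{equation}\label{word}
\pi(B^+)=\rad(I_{\alpha_1}*\cdots*I_{\alpha_k}),\qquad\pi(P)=\rad\bigl(P*\pi(B^+)\bigr).
\end{equation}

\begin{prop}\label{braid}
The operators $\pi_\alpha$ satisfy the braid relations of $W$.
\end{prop}

\begin{proof}
Let $\alpha\ne\alpha'$ be simple roots, let $\Pi$ be their span, and let $m=|\Phi^+\cap\Pi|$ be the order of $s_\alpha s_{\alpha'}$. Let $X_j$ be the prime obtained from $B^+$ by applying $j$ operators $\pi_\alpha,\pi_{\alpha'},\pi_\alpha,\dots$ in turn. Define $X'_j$ in the same way, starting with $\pi_{\alpha'}$. By \eqref{word}, it is enough to prove that $X_m=X'_m$.

By \eqref{word}, $B/X_j$ is a subquotient of a tensor product of copies of $B/I_\alpha$ and $B/I_{\alpha'}$. So it is concentrated near $\Pi$. Choose a linear form which vanishes on $\Pi$ and is positive on the other simple roots. It shows that, among the basis monomials \eqref{monomials} of $B$ with degrees within a given distance of $\Pi$, the exponents at generic roots outside $\Pi$ are bounded. Hence $d(B/X_j)\le m$ for all $j$.

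By (P2), $X_1\ne X_0$, and $X_{j+1}=X_j$ for some $j$ with $1\le j\le m$. This $X_j$ is fixed by both operators, so it equals $X_m$. Apply the composite which defines $X'_m$ to the inclusion $X_m\subseteq B^+$. This gives $X_m\subseteq X'_m$, and the reverse inclusion follows by symmetry.
\end{proof}

\begin{defi}
For $w\in W$ with reduced expression $s_{\alpha_1}\cdots s_{\alpha_k}$, put $\pi_w=\pi_{\alpha_k}\cdots\pi_{\alpha_1}$ and
$$P_w=\pi_w(B^+)=\rad\ker\bigl(B\to B/I_{\alpha_1}\otimes\cdots\otimes B/I_{\alpha_k}\bigr).$$
\end{defi}

By Proposition~\ref{braid}, these do not depend on the reduced expression. Since the $\pi_\alpha$ are idempotent, $\pi_x(P_w)=P_{w\star x}$, where $\star$ is the Demazure product on $W$.

\begin{theo}\label{main}
The map $w\mapsto P_w$ is a bijection from $W$ onto $\HSpec B$. Moreover,
\begin{enumerate}
\item $\GK B/P_w=\ell(w)$;
\item $P_w\subseteq P_u$ if and only if $u\le w$ in the Bruhat order.
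\end{enumerate}
\end{theo}

\begin{proof}
(1) The prime $P_{w_0}$ is fixed by every $\pi_\alpha$, so $d(B/P_{w_0})=\ell(w_0)$ by Proposition~\ref{top}. By (P2), each step along a reduced word for $w_0$ must raise the dimension by exactly one. Every reduced word is an initial segment of a reduced word for $w_0$, and (1) follows.

(2) If $u\le w$, then $P_w\subseteq P_u$ by (P1) and the subword property. Conversely, suppose that $P_w\subseteq P_u$, and put $x=u^{-1}w_0$. Applying $\pi_x$ gives $P_{w\star x}\subseteq P_{w_0}$, so $w\star x=w_0$ by (1). Now $w\star x$ is obtained by multiplying $x$ on the left by some of the letters of a reduced word for $w$. Thus $w\star x=w'x$ with $w'\le w$, and necessarily $w'=u$. This proves (2), and with it injectivity.

Finally, let $P\in\HSpec B$. We show that $P$ is some $P_w$ by descending induction on $d(B/P)$, which is at most $d(B)=\ell(w_0)$. If $P$ is fixed by every $\pi_\alpha$, then $P=\pi_{w_0}(P)\subseteq P_{w_0}$, and equality holds by dimension. Otherwise, $\pi_\alpha(P)\ne P$ for some $\alpha$, and $\pi_\alpha(P)=P_w$ for some $w$ by induction. As $\pi_\alpha$ fixes $P_w$, we have $ws_\alpha<w$. Both $P$ and $P_{ws_\alpha}$ lie in the fibre of $\pi_\alpha$ over $P_w$, and both differ from $P_w$. By (P3), they are equal.
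\end{proof}

In particular, $P_{w_0}$ is the unique minimal prime ideal of $B$.

\section{Primitive ideals.}

\subsection{Normal elements.}

Let $Q$ be a graded simple algebra. A non-zero element $z\in Q_\gamma$ is \emph{normal of type} $(\gamma,h)\in\Gamma\times\hc$ if $za=h(|a|)az$ for all homogeneous $a$. Such elements are units, so their types form a subgroup of $\Gamma\times\hc$.

We work modulo torsion. Let $G=\K^\times\otimes_\Z\Q$, written additively, and let $\Gamma_\Q=\Gamma\otimes\Q$. Let $b:\Gamma_\Q\times\Gamma_\Q\to G$ be the bilinear map induced by $\chi$, and put $\langle\mu,\nu\rangle=b(\mu,\nu)+b(\nu,\mu)$. For $\beta\in\Phi$ we have
\begin{equation}\label{form}
b(\beta,\beta)\ne0,\qquad\langle\nu,\beta\rangle=\beta^\vee(\nu)\,b(\beta,\beta).
\end{equation}

\begin{nota}
Let $\nc(Q)$ be the subspace of $\Gamma_\Q\oplus\Hom(\Gamma_\Q,G)$ obtained by tensoring the group of types with $\Q$. For $P\in\HSpec K_T$, put $\nc(P)=\nc(Q(K_T/P))$. For a subspace $\nc$ and $\beta\in\Phi$, let $\tau_\beta\nc$ be the set of pairs $(\gamma+n\beta,\ h+nb(\beta,-))$ such that
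$$(\gamma,h)\in\nc,\qquad n\in\Q,\qquad h(\beta)+b(\beta,\gamma)+nb(\beta,\beta)=0.$$
\end{nota}

\begin{lem}\label{Nnil}
In the situation of Proposition~\ref{nil}, $\nc(P)=\nc(\rad(P\cap K))$.
\end{lem}

\begin{proof}
Put $\p=\rad(P\cap K)$, $A=R/P$, $C=K/\p$ and $M=\{a\in A\mid a\p=0\}$. Since $\p$ has nilpotent image in $A$, this is a non-zero graded $(A,C)$-bimodule. It is finitely generated on both sides.

The elements of $M$ killed on the right by some homogeneous regular element of $C$ form a graded sub-bimodule $M'$. It is finitely generated on the left, so a single such element kills $M'$. If $M'\ne0$, then $d(M')<d(C)=d(A)$, which is impossible for a left ideal of $A$. Thus homogeneous regular elements act injectively on both sides of $M$.

An injective homogeneous endomorphism of a graded module of finite length is bijective. Hence $Q(A)\otimes_AM$ and $M\otimes_CQ(C)$ are both $(Q(A),Q(C))$-bimodules, and they coincide. Call this bimodule $V$. It has finite graded length on both sides.

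Let $z\in Q(C)$ be normal of type $(\gamma,h)$, and put $\varphi(x)=h(|x|)xz$ for homogeneous $x\in V$. Then $\varphi$ is an automorphism of $V$ as a right $Q(C)$-module, and $\varphi a=h(|a|)a\varphi$ for homogeneous $a\in Q(A)$. The endomorphisms of this right module form a graded left $Q(A)$-module of finite length, since they are determined by their values on finitely many generators. So there is a non-trivial homogeneous relation $\sum a_i\varphi^i=0$ with $a_i\in Q(A)$.

Choose such a relation with as few terms as possible; it has at least two. As $Q(A)$ is graded simple, we may assume that $a_j=1$ for some $j$. For homogeneous $a\in Q(A)$, the relation
$$\sum_i\bigl(h(|a|)^ia_ia-h(|a|)^jaa_i\bigr)\varphi^i=0$$
is shorter, and hence trivial. So each non-zero $a_i$ with $i\ne j$ is normal of type $((j-i)\gamma,h^{j-i})$. This proves that $\nc(\p)\subseteq\nc(P)$. The same argument with the two sides of $V$ exchanged gives the reverse inclusion.
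\end{proof}

\begin{lem}\label{Ngen}
If $Q=Q(K_T/P)$ and $\beta\in\Phi$, then $\nc\bigl(Q(Q\langle\beta\rangle)\bigr)=\tau_\beta\nc(Q)$.
\end{lem}

\begin{proof}
Let $z\in Q(Q\langle\beta\rangle)$ be normal of some type. The elements $x\in Q\langle\beta\rangle$ with $zx\in Q\langle\beta\rangle$ form a non-zero graded ideal, so $z\in Q\langle\beta\rangle$ by \eqref{laurent}. As $z$ is homogeneous and an eigenvector for conjugation by $Y$, we have $z=z_0Y^n$ with $z_0\in Q$. Commutation with $Q$ shows that $z_0$ is normal, of type $(\gamma,h)$ say.

An element of this form commutes with $Q$ according to the character $h\chi(\beta,-)^n$, and satisfies $zY=\chi(\beta,\gamma)^{-1}Yz$. The types which occur are therefore the pairs $(\gamma+n\beta,h\chi(\beta,-)^n)$, where $(\gamma,h)$ is a type for $Q$ and $h(\beta)\chi(\beta,\gamma)q_\beta^n=1$. Now tensor with $\Q$.
\end{proof}

Let $U\subseteq\Gamma_\Q$ be spanned by generic roots, and let $u$ be a product of reflections in generic roots which lie in $U$. Put
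$$\nc(U,u)=\{(\nu-u\nu,\,h)\mid\nu\in U,\ h=b(\nu,-)+b(-,u\nu)\text{ on }U\}.$$

\begin{lem}\label{linear}
We have $\tau_\beta\nc(U,u)=\nc(U+\Q\beta,\,us_\beta)$. Moreover, the subspace $\nc(U,u)$ determines $u$.
\end{lem}

\begin{proof}
Replace the coordinates $(\gamma,h)$ by $(\gamma,\lambda)$, where $\lambda=h+b(-,\gamma)$. Then $\nc(U,u)$ consists of the pairs $(\nu-u\nu,\lambda)$ with $\nu\in U$ and $\lambda=\langle\nu,-\rangle$ on $U$. Use a $W$-invariant inner product on $\Gamma_\Q$. A vector $\nu$ orthogonal to $U$ is fixed by $u$, and $\langle\nu,U\rangle=0$ by \eqref{form}. So we may let $\nu$ range over all of $\Gamma_\Q$ in this description. By \eqref{form}, $\langle-,-\rangle$ is non-degenerate on $U$. Hence $\nu-u\nu$ is the only $\gamma$ with $(\gamma,\langle\nu,-\rangle)\in\nc(U,u)$, and this determines $u$.

In the new coordinates, $\tau_\beta$ takes the pairs with $\lambda(\beta)=-nb(\beta,\beta)$ for some $n\in\Q$, and sends them to $(\gamma+n\beta,\lambda+n\langle\beta,-\rangle)$. Put $U'=U+\Q\beta$. If $\beta\notin U$, we can give $\beta^\vee(\nu)$ any rational value by adding to $\nu$ a vector of $U'$ orthogonal to $U$. So in all cases, the pairs in $\nc(U,u)$ to which $\tau_\beta$ applies are the $(\nu-u\nu,\lambda)$ with $\nu\in U'$ and $\lambda=\langle\nu,-\rangle$ on $U'$. For these, $n=-\beta^\vee(\nu)$. With $\nu'=s_\beta\nu=\nu+n\beta$, the image is $(\nu'-us_\beta\nu',\lambda')$, where $\lambda'$ is an arbitrary map equal to $\langle\nu',-\rangle$ on $U'$.
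\end{proof}

\subsection{The strata.}

The \emph{stratum} of $P\in\HSpec K_T$ is the set of prime ideals whose largest graded subideal is $P$. The strata partition $\Spec K_T$.

\begin{prop}\label{strata}
Let $P\in\HSpec K_T$, and suppose that $\nc(P)=\nc(U,u)$. The stratum of $P$ is homeomorphic to the spectrum of a Laurent polynomial ring over $\K$ in
$$r=\dim\{\nu\in U\mid b(\nu,\gamma)+b(\gamma,u\nu)=0\text{ for all }\gamma\in U\}$$
variables. The primitive ideals in the stratum are its maximal elements, and they form one $\hc$-orbit. If $\chi$ is symmetric, then $r=\dim\ker(1+u)$.
\end{prop}

\begin{proof}
The algebra $K_T$ is noetherian and has finitely many graded primes. By Lemma~\ref{step} it is constructible, so it satisfies the Nullstellensatz \cite[9.4.21]{MR}. For such an algebra, the theorems of Goodearl and Letzter \cite[II.2.13, II.8.4]{BG} state the following. The stratum of $P$ is homeomorphic, by extension and contraction, to the spectrum of the centre $Z$ of $Q(K_T/P)$. The ring $Z$ is a Laurent polynomial ring over the field $Z_0$. A prime is primitive if and only if it is rational, if and only if it is maximal in its stratum.

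The field $Z_0$ embeds in the centre of the Goldie quotient ring of a rational prime factor, so $Z_0=\K$. Thus $Z$ is the group algebra of the lattice of degrees of its homogeneous units, and $\hc$ permutes its maximal ideals transitively.

The rank of this lattice is $\dim\{\gamma\mid(\gamma,0)\in\nc(U,u)\}$. This space is the image of the space in the statement under $1-u$. If $\nu$ lies in the latter and $u\nu=\nu$, then $\langle\nu,U\rangle=0$ and so $\nu=0$. Hence the rank is $r$.

For symmetric $\chi$, the condition on $\nu$ is $\langle\nu+u\nu,U\rangle=0$, that is, $u\nu=-\nu$. Every solution of this equation in $\Gamma_\Q$ lies in $U$.
\end{proof}

For $w\in W$, let $\Gamma_w$ be the lattice spanned by the simple roots which occur in a reduced word for $w$.

\begin{theo}\label{prim}
The primitive ideals of $B$ form one $\hc$-orbit for each $w\in W$, namely the set of maximal elements of the stratum of $P_w$. This stratum is homeomorphic to $\Spec\K[z_1^{\pm1},\dots,z_r^{\pm1}]$, where $r$ is the rank of the group
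$$\{\nu\in\Gamma_w\mid\chi(\nu,\gamma)\chi(\gamma,w\nu)\text{ is a root of unity for all }\gamma\in\Gamma_w\}.$$
If $\chi$ is symmetric, then $r=\dim\ker(1+w)$.
\end{theo}

\begin{proof}
By Theorem~\ref{main} and Proposition~\ref{strata}, it is enough to show that
\begin{equation}\label{Nw}
\nc(P_w)=\nc(\Q\Gamma_w,w).
\end{equation}
This is clear for $w=1$. Suppose that it holds for $w$, and that $ws_\alpha>w$. Take a chain from $T_\alpha$ to $\Psi^+$, and let $S\subset T$ be the step at which $\alpha$ is added. By Proposition~\ref{nil}, $P_w|_T\supsetneq P_{ws_\alpha}|_T$, and these two primes have the same intersection with $K_S$. They are therefore the primes $P$ and $\p R$ of Proposition~\ref{gen}(2). Lemmas~\ref{Nnil} and~\ref{Ngen} give $\nc(P_{ws_\alpha})=\tau_\alpha\nc(P_w)$, and Lemma~\ref{linear} completes the induction.
\end{proof}

\section{Quantum Schubert cells and quantum supergroups.}

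\subsection{Deleting derivations.}

The algebras $K_T$ are the analogues of quantum Schubert cells. Not every graded prime of $K_T$ is obtained by restriction from $B$, so we compare the two spectra in the opposite direction.

Consider the situation of Lemma~\ref{step} with $\beta$ generic. Then $R=K[E;\sigma,\delta]$, where $\delta$ is locally nilpotent, $\sigma\delta=q\delta\sigma$, and $q$ is not a root of unity. Cauchon's theorem \cite[Section 2]{Cau1} states that the powers of $E$ form an Ore set, and that
$$Y\mapsto E,\qquad a\mapsto\sum_{n\ge0}\frac{(1-q)^{-n}}{(n)_q!}\,\delta^n\sigma^{-n}(a)E^{-n}\quad(a\in K)$$
defines an isomorphism $K\langle\beta\rangle\to R[E^{-1}]$. The algebra $K$ need not be a domain; see \cite[Section 3]{Hay}.

This isomorphism is graded. By \eqref{laurent}, it gives an isomorphism of posets
$$\HSpec K\longrightarrow\{P\in\HSpec R\mid P\text{ contains no power of }E\},\qquad\p\mapsto\p^\sharp.$$
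The set on the right is closed under passage to smaller graded primes. By Lemma~\ref{Ngen}, $\nc(\p^\sharp)=\tau_\beta\nc(\p)$.

\begin{theo}\label{cells}
Let $T$ be admissible and $v=v_T$. There is a bijection $w\mapsto P_{T,w}$ from the Bruhat interval $[v,w_0]$ onto $\HSpec K_T$ such that $P_{T,w}\subseteq P_{T,u}$ if and only if $u\le w$. The primitive ideals of $K_T$ form one $\hc$-orbit in each stratum. If $\chi$ is symmetric, then the stratum of $P_{T,w}$ has dimension $\dim\ker(v+w)$.
\end{theo}

\begin{proof}
Choose a chain from $T$ to $\Psi^+$, and let $\beta_1,\dots,\beta_k$ be the generic roots in the order in which they are added. Adding $\beta_i$ reflects the current Weyl chamber in the wall of $\beta_i$, and the last chamber is the dominant one. Hence $v=s_{\beta_1}\cdots s_{\beta_k}$.

Compose the maps $\p\mapsto\p^\sharp$ at the generic steps with the inverses of the isomorphisms of Proposition~\ref{nil} at the nilpotent steps. We obtain an embedding of posets $\iota:\HSpec K_T\to\HSpec B$ whose image is closed under passage to smaller graded primes. As $K_T^+$ is the largest graded prime of $K_T$, the image consists of the graded primes contained in $\iota(K_T^+)$. By Lemma~\ref{Nnil},
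\begin{equation}\label{iota}
\nc(\iota(\p))=\tau_{\beta_k}\cdots\tau_{\beta_1}\nc(\p).
\end{equation}
Since $\nc(K_T^+)=\nc(0,1)$, Lemma~\ref{linear} and \eqref{Nw} show that $\iota(K_T^+)=P_v$. The first assertion now follows from Theorem~\ref{main}, with $P_{T,w}=\iota^{-1}(P_w)$.

Next, $\nc(P)$ has the form $\nc(U,u)$ for every $P\in\HSpec K_T$. We prove this by induction along a chain from $\emptyset$ to $T$. At a nilpotent step, use Lemma~\ref{Nnil}. At a generic step, either $P=\p^\sharp$ for some $\p$, and Lemma~\ref{linear} applies, or $P$ contains a power of $E$. In the second case $P\ne(P\cap K)R$, so $\nc(P)=\nc(P\cap K)$ by Proposition~\ref{gen}(2).

For $P=P_{T,w}$, comparison of \eqref{iota} with \eqref{Nw} gives $uv=w$. The remaining assertions follow from Proposition~\ref{strata}.
\end{proof}

\subsection{Quantum supergroups.}

Let $\g=\g_{\bar0}\oplus\g_{\bar1}$ be a finite-dimensional contragredient Lie superalgebra with a chosen Borel subalgebra. Let $\Gamma$ be its root lattice, with parity $\gamma\mapsto\bar\gamma$ and an integer-valued invariant form $(-,-)$. (The algebras $D(2,1;a)$ with irrational $a$ are covered by using two parameters.) For $q$ not a root of unity, $U_q^+(\g)$ is the Nichols algebra of the symmetric bicharacter
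$$\chi(\gamma,\gamma')=(-1)^{\bar\gamma\bar\gamma'}q^{(\gamma,\gamma')},$$
and $\Psi$ consists of the roots of $\g$ which are not twice a root; see \cite{AAYam}. The generic roots are the non-isotropic ones, so $W$ is the Weyl group of $\g_{\bar0}$. Theorems~\ref{main} and~\ref{prim} give the following.

\begin{cor}
For every choice of Borel subalgebra, the torus-invariant primes of $U_q^+(\g)$, ordered by reverse inclusion, form the Bruhat order on the Weyl group $W$ of $\g_{\bar0}$. The primitive ideals of $U_q^+(\g)$ form one torus orbit for each $w\in W$, of dimension $\dim\ker(1+w)$.
\end{cor}

Finally, let $\g$ be a general linear superalgebra on a homogeneous basis $e_1,\dots,e_{m+p}$, with the even and odd vectors in any order. The positive roots are indexed by the pairs $i<j$, and a root is generic exactly when $e_i$ and $e_j$ have the same parity. Let $T$ consist of the pairs with $i\le m<j$. When all the $e_i$ are even, $K_T$ is the algebra of $m\times p$ quantum matrices \cite{MC,Yak1}, whose invariant primes are parametrised by the $m\times p$ Cauchon diagrams \cite{Cau2}. In general we call $K_T$ an algebra of \emph{quantum supermatrices}.

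\begin{cor}
Consider an algebra of quantum supermatrices with $m_0$ even and $m_1$ odd rows, and $p_0$ even and $p_1$ odd columns, in any order. Its poset of torus-invariant primes is the product of those of the $m_0\times p_0$ and the $m_1\times p_1$ quantum matrices. In particular, its torus orbits of primitive ideals are parametrised by pairs of Cauchon diagrams of these two sizes.
\end{cor}

\begin{proof}
Here $W=S_{m_0+p_0}\times S_{m_1+p_1}$, and $v_T$ is the longest element of $(S_{m_0}\times S_{p_0})\times(S_{m_1}\times S_{p_1})$. So $[v_T,w_0]$ is the product of the two intervals which Theorem~\ref{cells} assigns to these ordinary quantum matrix algebras.
\end{proof}

\end{document}
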